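# Optimal Inference on Impulse Responses in Non-Stationary Large Approximate Dynamic Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies large dynamic factor models in which the factors and any number of idiosyncratic components have unknown unit or near-unit roots. We construct a closed-form estimator of the impulse response at horizon $h$. As the number of series $n$ and the sample size $T$ diverge at any relative speed, its error is of order $\sqrt{h/T}+1/n$, and this rate is minimax optimal. If $h\ll T$ and $n\gg\sqrt{T/h}$, the estimator is asymptotically normal and gives uniformly valid confidence intervals. The condition on $n$ is necessary. Under exact cointegration, a variant estimates the factor VAR as efficiently as Gaussian quasi maximum likelihood applied to the true factors. We also estimate long-run responses and the common cycle. For the cycle, the optimal rate is $n^{-1/4}$ when $n=O(T)$.

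## 1 Introduction

Large dynamic factor models are a standard tool for tracing the effects of macroeconomic shocks and for separating trends from cycles. The data are persistent. The factors contain stochastic trends, and so do many idiosyncratic components: in a typical US panel, Barigozzi, Lippi and Luciani (2021) cannot reject a unit root for nearly half of them. It is rarely clear which roots equal one. Differencing everything is no remedy, because differenced cointegrated factors have no VAR representation.

Working in levels meets another obstacle. Averaging $n$ series shrinks the idiosyncratic trends, but what remains still grows like $\sqrt{T/n}$. For example, let $x_{it}=u_t+\xi_{it}$, with $u_t$ standard Gaussian white noise and $\xi_{it}$ independent standard Gaussian random walks started at zero. Estimate the factor by the cross-sectional mean and fit an AR(1). If $T/n\to c>0$, the functional central limit theorem shows that the coefficient converges in law to
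$$c\int_0^1\mathcal W^2\Big/\Big(1+c\int_0^1\mathcal W^2\Big),$$
where $\mathcal W$ is a Wiener process. The true coefficient is zero, so a transitory shock looks persistent.

In this paper we show that the obstacle can be removed, with no limit on the number of idiosyncratic trends and no knowledge of any order of integration. There are four results.

1. The response at horizon $h$ can be estimated at the rate $\sqrt{h/T}+1/n$, uniformly over stationary, near-integrated and cointegrated factors.
2. If $h\ll T$ and $n\gg\sqrt{T/h}$, estimating the factors has no first-order effect, and we obtain uniformly valid confidence intervals.
3. No procedure improves on this rate or on this condition on $n$.
4. Under exact cointegration, the factor VAR can be estimated efficiently and long-run responses at the rate $T^{-1/2}+1/n$. The common cycle can also be estimated, but not at the usual rate $\min(\sqrt n,\sqrt T)$.

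Estimation has two steps. We extract principal components from the differenced data, as in Bai and Ng (2004). We then cumulate them with a discount, and run a regression in these discounted levels with the differences as instruments.

Two papers are closest to ours. Barigozzi and Luciani (2019) study quasi maximum likelihood (QML) estimation of the common component. Their consistency result excludes idiosyncratic trends, and they discuss informally a known set of $o(n)$ such trends. Barigozzi, Lippi and Luciani (2021) give consistency rates for impulse responses, with $o(n)$ idiosyncratic unit roots and $o(n)$ trending series. Neither paper gives a limit distribution or a lower bound. Principal components in levels require stationary idiosyncratic components (Bai, 2004) and can otherwise be spurious (Onatski and Wang, 2021). Hamilton, Ma and Xi (2026) avoid unit root decisions by extracting factors from univariate forecast errors, which is a different target.

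For stationary panels, the role of the condition $\sqrt T/n\to0$ is known from Bai and Ng (2006) and Gonçalves and Perron (2014). It is also used for local projections at fixed horizons in arXiv:2612.13809. For observed VARs, inference that is uniform in persistence is developed by Inoue and Kilian (2020), Montiel Olea and Plagborg-Møller (2021), and Holberg and Ditlevsen (2023). Our first two results extend this kind of theory to latent factors measured with a non-stationary error.

Several ingredients are borrowed. Differences serve as instruments for levels in Arellano and Bover (1995), and related moments give Gaussian limits near a unit root in Gorodnichenko, Mikusheva and Ng (2012). Discounted cumulation is the IVX device of Phillips and Magdalinos (2009). They apply it to the instrument, whereas we apply it to the equation, where it limits the accumulation of idiosyncratic noise. Our intervals use the block $t$-statistic of Ibragimov and Müller (2010).

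Section 2 states the model. Section 3 gives the estimator and the main results. Section 4 treats exact cointegration, and Section 5 concludes. All proofs are in the appendices.

## 2 Model and assumptions

For $i=1,\dots,n$, let
$$x_{it}=\mu_{0i}+\mu_{1i}t+\chi_{it}+\xi_{it},\qquad \chi_{it}=\lambda_i'F_t,\qquad F_t=AF_{t-1}+v_t,\qquad v_t=Hu_t. \tag{1}$$
Here $F_t$ has fixed dimension $r$, and $u_t$ has dimension $q\le r$. Write $\Lambda=(\lambda_1\cdots\lambda_n)'$, $\Sigma=HH'$, $s_t=\Delta F_t$ and $e_t=\Delta\xi_t$. The deterministic terms and the initial levels are unrestricted. We denote the spectral and Frobenius norms by $\|\cdot\|$ and $\|\cdot\|_F$. The constant $M$ is fixed and sufficiently large.

**Assumption 1.** (a) $n^{-1}\Lambda'\Lambda=I_r$ and $\max_i\|\lambda_i\|\le M$. (b) $\|H\|\le M$, and the matrices $G_0=I_r$ and $G_l=A^l-A^{l-1}$, $l\ge1$, satisfy $\sum_l\|G_l\|\le M$. (c) $s_t=\sum_{l\ge0}G_lv_{t-l}$, and $\gamma_l=\mathrm E[s_{t+l}s_t']$ satisfies $\gamma_0\succeq M^{-1}I_r$.

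**Assumption 2.** $e_t=\sum_{l\in\mathbb Z}\Pi_l\varepsilon_{t-l}$, where $\varepsilon_t$ has any finite dimension. With $\Gamma_l=\mathrm E[e_{t+l}e_t']$: (a) $\|\sum_l\Pi_l\exp(-\mathrm il\omega)\|\le M$ for almost every $\omega$; (b) $\|\sum_{l=l_1}^{l_2}\Gamma_l\|\le M$ for all $l_1\le l_2$; (c) $\sum_j|[\Gamma_l]_{ij}|\le M$ for all $i$ and $l$.

**Assumption 3.** All entries of $u_t$ and $\varepsilon_t$, at all dates, are mutually independent. Each is identically distributed over time, with mean zero, variance one and eighth moment at most $M$.

Assumption 1(b) says that the factors are at most $I(1)$, with no gap between unit and stable roots. It holds if $A$ is similar, through a well-conditioned matrix, to $\mathrm{diag}(a_1,\dots,a_d,A_0)$, with arbitrary $a_j\in[0,1]$ and $A_0$ uniformly stable.

Assumption 2 restricts only the differences of the idiosyncratic components. For example, let $\xi_{it}=\phi_i\xi_{i,t-1}+\pi_i(L)\eta_{it}$ with arbitrary $\phi_i\in[0,1]$. Suppose that the coefficients of $\pi_i(L)$ have bounded absolute sum, and that $\eta_t$ is a linear transformation of $\varepsilon_t$ whose covariance matrix has bounded absolute row sums. The coefficients of $(1-L)/(1-\phi_iL)$ have absolute sum at most two. Hence $\sum_{l,j}|[\Gamma_l]_{ij}|$ is bounded, and Assumption 2 follows. Independent local levels may be added to every series.

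The VAR(1) form is not restrictive. If the factors follow a VAR($p$), singular or not, replace $x_t$ by $(x_t',\dots,x_{t-p+1}')'$. Restrict the stacked state to the span of its differences, which is invariant under the companion matrix. Assumptions 2 and 3 are inherited. This covers the error correction dynamics of Barigozzi, Lippi and Luciani (2021). It also covers the dynamic loadings of Barigozzi and Luciani (2019) when all static factors are pervasive.

Our target is the impulse response
$$\psi_{ij}(h)=\lambda_i'A^h\Sigma\lambda_j ,$$
the covariance between $\chi_{i,t+h}$ and the innovation in $\chi_{jt}$. It does not depend on the rotation of the factors. Structural responses are smooth functions of these quantities. For instance, under a recursive identification based on series $1,\dots,q$, the responses of series $i$ are $(\psi_{i1}(h),\dots,\psi_{iq}(h))(\mathcal L')^{-1}$, where $\mathcal L$ is the Cholesky factor of $(\psi_{jj'}(0))_{j,j'\le q}$.

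Let $\mathcal P$ be the class of models satisfying Assumptions 1–3 with given $r$ and $M$. All limits are taken as $n,T\to\infty$. They hold along *every* sequence of models in $\mathcal P$, of units $i,j$, and of admissible horizons, and are therefore uniform.

## 3 Estimation and asymptotic properties

Put $k=h+1\le T$, and suppose that $x_0,\dots,x_{T+k}$ are observed. Let $Z_l$ be the $T\times n$ matrix with rows $\Delta x_{t+l}'$, $t=1,\dots,T$, and let $J=I_T-T^{-1}\mathbf 1\mathbf 1'$. Let $\hat V$ contain the $r$ leading orthonormal eigenvectors of $Z_0'JZ_0$. Set
$$\hat\Lambda=\sqrt n\,\hat V,\qquad y_t=n^{-1}\hat\Lambda'\Delta x_t,\qquad Y_l=n^{-1}Z_l\hat\Lambda .$$

For real $m\ge1$, let $\rho_m=1-1/m$. Let $R_m$ be the lower triangular $T\times T$ matrix with entries $\rho_m^{t-t'}$ for $t\ge t'$. Thus $R_m$ cumulates a series with memory $m$, and $R_1=I_T$. Define
$$\hat N_l(m,b)=T^{-1}(R_mJY_l)'(R_bJY_0),\qquad \hat\gamma_l=\hat N_l(1,1).$$
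Our estimators of $A^k$ and $\psi_{ij}(h)$ are
$$\hat A_k=\hat N_k(m,1)\,\hat N_0(m,1)^{-1},\qquad \hat\psi_{ij}(h)=\hat\lambda_i'\big(\hat A_k\hat\gamma_0-\hat\gamma_k\big)\hat\lambda_j. \tag{2}$$

Two facts motivate (2). First, let $w_t=\sum_{l=1}^kA^{k-l}v_{t+l}$ be the $k$-step forecast error. Then
$$d_t:=s_{t+k}-A^ks_t=w_t-w_{t-1},\qquad A^k\gamma_0-\gamma_k=-\mathrm E[d_ts_t']=A^h\Sigma. \tag{3}$$
Cumulating this equation with a long memory nearly restores the error $w_t$, which is orthogonal to the instrument $s_t$.

Second, the instrument is never weak. The matrix $(\rho_m^{|t-t'|})$ is positive semidefinite, so $R_m+R_m'\succeq I_T$. Hence, in every sample,
$$\hat N_0(m,1)+\hat N_0(m,1)'\succeq\hat\gamma_0. \tag{4}$$
This is why no information on the roots is needed.

To state the results, let $\Phi=A^h\Sigma$ and $N=\sum_{l\ge0}\rho_m^l\gamma_l'$, and define
$$\omega_t=\lambda_i'\big(w_ts_t'N^{-1}\gamma_0-d_ts_t'-\Phi\big)\lambda_j+e_{it}\,s_t'\gamma_0^{-1}\Phi\lambda_j+\lambda_i'\Phi\gamma_0^{-1}s_t\,e_{jt},$$
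$$\delta=\frac km+\sqrt{\frac m{nT}}+\frac{\sqrt{km}}T+\frac1n .$$

**Proposition 1.** *Under Assumptions 1–3, if $k\le m\le T$,*
$$\hat\psi_{ij}(h)-\psi_{ij}(h)=\frac1T\sum_{t=1}^T\omega_t+O_p(\delta),$$
*where the leading term has mean zero and variance $O(k/T)$. In particular, with $m=\sqrt{kT}$ and any $0\le h<T$,*
$$\hat\psi_{ij}(h)-\psi_{ij}(h)=O_p\Big(\sqrt{\frac{h+1}T}+\frac1n\Big).$$

The first term of $\delta$ is the bias from discounting. The second is the effect of the cumulated idiosyncratic noise. The leading term is the one that would arise if $y_t$ were replaced by the true $\Delta F_t$. The remainder is $o_p(\sqrt{k/T})$ when
$$\sqrt{kT}\ll m\ll\min(nk,T). \tag{5}$$
Such an $m$ exists if and only if $k/T\to0$ and $\sqrt{T/k}/n\to0$.

For inference, fix $B\ge2$ and split $1,\dots,T$ into $B$ consecutive blocks of equal length. Compute (2) on each block with the same $m$. Let $\bar\psi$ and $\hat\varsigma$ be the mean and the sample standard deviation of the $B$ estimates. Define
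$$\mathrm{CI}_\epsilon=\bar\psi\pm\Big(t_{B-1,1-\alpha/2}\,\hat\varsigma/\sqrt B+\epsilon\sqrt{k/T}\Big),\qquad \sigma^2=\frac1{kT}\mathrm{Var}\sum_{t=1}^T\omega_t ,$$
where $t_{B-1,1-\alpha/2}$ is a Student quantile.

**Proposition 2.** *Let Assumptions 1–3 and (5) hold.*

*(a) If $\liminf\sigma>0$, then $\sqrt{T/k}\,\{\hat\psi_{ij}(h)-\psi_{ij}(h)\}/\sigma\to_d\mathcal N(0,1)$, and the coverage of $\mathrm{CI}_0$ tends to $1-\alpha$.*

*(b) For every fixed $\epsilon>0$, with no condition on $\sigma$,*
$$\liminf\ \inf_{\mathcal P}\ \mathrm P\big(\psi_{ij}(h)\in\mathrm{CI}_\epsilon\big)\ge1-\alpha ,$$
*and $\mathrm{CI}_\epsilon$ has length $O_p(\sqrt{k/T})$.*

*(c) Both statements extend to any function of a fixed number of responses at horizons up to $h$, all estimated with the same $m$, whose first two derivatives are bounded near the true value.*

The margin $\epsilon$ only guards against cases in which the estimator converges faster than $\sqrt{k/T}$. With one random walk factor, for example, the first part of $\omega_t$ is $\lambda_i\lambda_j(\sum_{l=0}^hv_{t+l}v_t-\Sigma)$. This is the error of a local projection on the true shock, and $\sigma^2\ge\psi_{ij}(h)^2h/k$.

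The next result shows that neither the rate nor the condition on $n$ can be improved.

**Proposition 3.** *There is $c>0$ such that, for all large $n$ and all $1\le h<T$:*

*(a) every estimator $\check\psi$ satisfies*
$$\sup_{\mathcal P}\ \mathrm P\Big(|\check\psi-\psi_{ij}(h)|\ge c\big(\sqrt{h/T}+1/n\big)\Big)\ge\tfrac14 ;$$

*(b) $\mathcal P$ contains two Gaussian models that give the same law to the data and whose values of $\psi_{ij}(h)$ differ by at least $c/n$.*

By (b), if $\sqrt{T/h}/n$ does not tend to zero, no estimator has a centred normal limit at the rate $\sqrt{T/h}$ throughout $\mathcal P$. If it diverges, no uniformly valid interval with $\alpha<1/2$ has length $O_p(\sqrt{h/T})$.

## 4 Cointegration, long-run responses, common cycles

Infinite horizons require the unit roots to be separated from the other roots. Their number remains unknown.

**Assumption 4.** For some matrix $P$ and a fixed $\varrho\in[3/4,1)$, $\|A^l-P\|\le M\varrho^l$ for all $l\ge0$.

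Then $P=P^2=AP=PA$, and $\mathrm{rk}(P)$ is the number of common trends. With $F_t^c=\sum_{l\ge0}(A^l-P)v_{t-l}$, we have
$$Ps_t=Pv_t,\qquad (I-P)s_t=\Delta F^c_t .$$
The long-run response is $\psi_{ij}(\infty)=\lambda_i'P\Sigma\lambda_j$. The common cycle of series $i$, in the sense of Beveridge and Nelson (1981), is $c_{it}=\lambda_i'F_t^c$. Throughout this section $k=1$.

We start with efficiency. Let $\beta_0$ be an orthonormal basis of the range of $(I-P)'$, which is the space of cointegrating vectors. Put $F_t^0=\beta_0'F_t^c$ and $\Omega_0=\mathrm{Var}(F^0_t)$. Let $\hat O=n^{-1}\hat\Lambda'\Lambda$ be the rotation of the principal components. We now give the instrument a slowly growing memory $b$:
$$\hat A^*=\hat N_1(m,b)\,\hat N_0(m,b)^{-1}.$$

**Proposition 4.** *Under Assumptions 1–4 and (5), if $b\to\infty$ and $b\sqrt T\delta\to0$,*
$$\sqrt T\big(\hat O^{-1}\hat A^*\hat O-A\big)=\frac1{\sqrt T}\sum_{t=1}^Tv_{t+1}F_t^{0\prime}\,\Omega_0^{-1}\beta_0'+o_p(1).$$

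For fixed parameters, the right side is the expansion of least squares, that is Gaussian QML, applied to the *true factors in levels* (Sims, Stock and Watson, 1990). Admissible $m$ and $b$ exist whenever $\sqrt T/n\to0$. So the condition familiar from stationary panels suffices even when every idiosyncratic component is a random walk.

Next, let $\hat A=\hat A_1$ and $\hat\Sigma=\hat A\hat\gamma_0-\hat\gamma_1$. Let $\hat P$ be the spectral projector of $\hat A$ on the eigenvalues of modulus above $1-\min(n,T)^{-1/4}$. Define
$$\tilde\psi_{ij}(h)=\hat\lambda_i'\{\hat P+\hat A^h(I-\hat P)\}\hat\Sigma\hat\lambda_j,\qquad \tilde\psi_{ij}(\infty)=\hat\lambda_i'\hat P\hat\Sigma\hat\lambda_j .$$

**Proposition 5.** *Under Assumptions 1–4, with $m=\sqrt T$, we have $\mathrm P(\mathrm{rk}\,\hat P=\mathrm{rk}\,P)\to1$ and*
$$\sup_{0\le h\le\infty}|\tilde\psi_{ij}(h)-\psi_{ij}(h)|=O_p(T^{-1/2}+n^{-1}).$$
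*This rate is minimax optimal. If instead $m$ satisfies (5), Proposition 2 holds for $\tilde\psi_{ij}(\infty)$, with $k=1$ and $\sigma^2$ the variance of its own leading term.*

Finally, take $m=\sqrt T$ and $b=\min(n,T)^{1/2}$. With $\bar y=T^{-1}\sum_{t=1}^Ty_t$, estimate the cycle by
$$\hat c_{it}=\hat\lambda_i'(I-\hat P)\sum_{l=0}^{t-1}\rho_b^l\,(y_{t-l}-\bar y).$$

**Proposition 6.** *Under Assumptions 1–4, for $1+b\log b\le t\le T+1$,*
$$\hat c_{it}-c_{it}=O_p\big(\min(n,T)^{-1/4}\big).$$
*Conversely, there is a model in this class in which, for every $T$ and $t$, every estimator errs by at least $0.6\,(1+4n)^{-1/4}$ with probability at least $1/2$, even if all parameters are known.*

The date $T+1$ is the last observation, so the cycle is consistently estimated in real time. When $n=O(T)$, the optimal rate is exactly $n^{-1/4}$. This is relevant for output gap measures built from large panels, such as that of Barigozzi and Luciani (2023). With many idiosyncratic trends, the current Beveridge–Nelson cycle is much harder to estimate than the responses that generate it.

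## 5 Concluding remarks

Idiosyncratic unit roots can invalidate a VAR fitted to estimated factors, but they do not prevent optimal inference on the dynamics. A panel with $n\gg\sqrt{T/h}$ series gives the same rate for the response at horizon $h$ as the factors themselves, and no order of integration has to be known.

The results need pervasive factors with a finite-order VAR, and they exclude $I(2)$ components such as stochastic trend slopes. The intervals are uniformly valid but not simultaneous across horizons. The two bounds for the cycle do not match when $n\gg T$. We have not studied finite-sample performance.

## Appendix A Estimation in practice

Multiplication by $R_m$ is the recursion $\tilde y_t=\rho_m\tilde y_{t-1}+y_t$, started at zero. No numerical optimization is needed.

The choice $m=(kT)^{1/4}\min(nk,T)^{1/2}$ satisfies (5) whenever any choice does. In Proposition 4 one may then take $b=(\sqrt T\delta)^{-1/2}$.

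Let $\theta=T^{-1/2}+n^{-1}$. If $r$ is unknown, count the eigenvalues of $(nT)^{-1}Z_0'JZ_0$ above $\theta^{1/2}$. By (B4) below and Weyl's inequality, the count equals $r$ with probability tending to one.

## Appendix B Auxiliary results

Constants $C$ depend only on $M$, $r$, $\varrho$ and $B$. Let $\iota_i$ be the $i$-th coordinate vector. Let $S_l$, $\Xi_l$, $W$ and $D$ have rows $s_{t+l}'$, $e_{t+l}'$, $w_t'$ and $d_t'$, for $t=1,\dots,T$. Bars denote means over these dates. For $1\le b\le m\le T$, put
$$K=JR_m'R_bJ,\qquad \kappa_m=\frac1n+\sqrt{\frac m{nT}}+\frac{\sqrt m}T .$$
Then $\hat N_l(m,b)=T^{-1}Y_l'KY_0$. We have $\|R_m\|\le m$, and each column of $R_m$ has norm at most $\sqrt m$. Hence $\|K\|_F\le b\sqrt{mT}$. Assumption 1 gives $\sup_l\|A^l\|\le M$ and $\sum_l\|\gamma_l\|\le C$.

*Quadratic forms.* List all scalar shocks in one sequence $\zeta$. Independence and bounded fourth moments give $\mathrm{Var}(\zeta'Q\zeta)\le C\|Q\|_F^2$. Say that a vector $a=L_1\zeta$ has *size* $c_1$ if $\|L_1\|\le c_1$. Let $a^*=L_2\zeta$ have size $c_2$, and let $U$ be deterministic. Taking $Q=L_1'UL_2$ gives
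$$\mathrm{sd}(a'Ua^*)\le Cc_1c_2\|U\|_F,\qquad \mathrm{sd}(a'a^*)\le Cc_2(\mathrm E\|a\|^2)^{1/2},\qquad |\mathrm E\,a'Ua^*|\le c_1c_2\|U\|\,\mathrm{rk}(U). \tag{B1}$$
The columns of $S_l$ and $D$ have size $C$. So does $\Xi_lg$ for every deterministic unit vector $g$. The columns of $W$ have size $Ck$, while $\mathrm E\|w_t\|^2\le Ck$.

**Lemma 1.** *Let $V=n^{-1/2}\Lambda$. With probability tending to one, $\hat O$ is invertible. After replacing $y_t$ by $\hat O^{-1}y_t$ and $\hat\lambda_i$ by $\hat O'\hat\lambda_i$:*

*(a) $y_t-\bar y=s_t-\bar s+n^{-1/2}(V+\Theta)'(e_t-\bar e)$, with $\|\Theta\|=O_p(\theta)$;*

*(b) $\hat N_l(m,b)=T^{-1}S_l'KS_0+O_p(b\kappa_m)$, and in particular $\hat\gamma_0=\gamma_0+O_p(\theta)$;*

*(c) $\hat\lambda_i=\lambda_i+\gamma_0^{-1}T^{-1}\sum_ts_te_{it}+O_p(\kappa_1)$.*

*Proof.* Since $JZ_l=J(S_l\Lambda'+\Xi_l)$,
$$(nT)^{-1}Z_l'KZ_0=V(T^{-1}S_l'KS_0)V'+X_1V'+VX_2'+X_3, \tag{B2}$$
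where
$$X_1=\frac{\Xi_l'KS_0}{\sqrt n\,T},\qquad X_2=\frac{\Xi_0'K'S_l}{\sqrt n\,T},\qquad X_3=\frac{\Xi_l'K\Xi_0}{nT}.$$
The matrices $X_1$ and $X_2$ have mean zero. Put $X_3^\circ=X_3-\mathrm EX_3$. Applying (B1) entry by entry gives
$$\|X_1\|_F+\|X_2\|_F+\|X_3^\circ\|_F=O_p\big(b\sqrt{m/T}\big),\qquad \|V'X_1\|+\|V'X_2\|+\|V'X_3^\circ V\|=O_p\big(b\sqrt{m/(nT)}\big). \tag{B3}$$

To bound $\mathrm EX_3$, define the variation of $g\in\mathbb R^T$ as $|g_1|+\sum_t|g_{t+1}-g_t|+|g_T|$. The columns of $R_m'$ have variation 2, so those of $JR_m'$ have variation at most 4. The columns of $R_bJ$ have absolute sum at most $2b$. Hence every column of $K$ has variation at most $8b$. Summation by parts and Assumption 2(b) give $\|\sum_tK_{tt'}\Gamma_{l+t-t'}\|\le8bM$ for each $t'$. Therefore $\|\mathrm EX_3\|\le Cb/n$.

For $m=b=1$ and $l=0$, these bounds yield
$$\|(nT)^{-1}Z_0'JZ_0-V\gamma_0V'\|=O_p(\theta). \tag{B4}$$
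The $r$-th eigenvalue of $V\gamma_0V'$ is at least $1/M$ and the next is zero. The Davis–Kahan (1970) $\sin\Theta$ theorem gives $\|(I-VV')\hat V\|=O_p(\theta)$. So the singular values of $\hat O=\hat V'V$ tend to one in probability.

Put $\tilde V=\hat V(\hat O^{-1})'$. Then $V'\tilde V=I_r$, and $\Theta=\tilde V-V=(I-VV')\tilde V=O_p(\theta)$. The rotated components are $n^{-1/2}\tilde V'\Delta x_t$, which proves (a).

Multiply (B2) by $\tilde V'$ on the left and $\tilde V$ on the right. By (B3), the remainder is
$$\tilde V'X_1+X_2'\tilde V+\tilde V'X_3\tilde V=O_p\big(b\{\sqrt{m/(nT)}+\theta\sqrt{m/T}+1/n\}\big)=O_p(b\kappa_m).$$
This proves (b).

For (c), take $m=b=1$ and $l=0$. The eigenvector equation says that $\hat\lambda_i$ is the least squares coefficient of $\Delta x_{it}$ on $y_t$, with an intercept. This remains true after the rotation. Thus
$$\hat\gamma_0\hat\lambda_i=T^{-1}S_0'JS_0\lambda_i+T^{-1}S_0'J\Xi_0\iota_i+\tilde V'X_1\lambda_i+\tilde V'X_4,\qquad X_4=\sqrt n\,X_3\iota_i .$$
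We have $\mathrm EX_4=n^{-1/2}(\Gamma_0-\mathrm E\bar e\bar e')\iota_i$ and $\|\mathrm E\bar e\bar e'\|\le C/T$. Hence $\|\mathrm EX_4\|\le Cn^{-1/2}$. By Assumption 2(c), $\|V'\mathrm EX_4\|\le C(1/n+1/T)$. By (B1),
$$\|X_4-\mathrm EX_4\|=O_p(T^{-1/2}),\qquad V'(X_4-\mathrm EX_4)=O_p((nT)^{-1/2}).$$
So $\tilde V'X_4$ and $\tilde V'X_1$ are $O_p(\kappa_1)$. Finally, $T^{-1}S_0'J\Xi_0\iota_i$ equals $T^{-1}\sum_ts_te_{it}+O_p(1/T)$, which is $O_p(T^{-1/2})$. Combining these facts with (b) gives (c). $\square$

The rotation leaves $\hat\psi$, $\tilde\psi$ and $\hat c$ unchanged. We use the rotated quantities from now on.

**Lemma 2.** *If $1\le k,b\le m\le T$, then*

*(a) $\hat N_k(m,b)-A^k\hat N_0(m,b)=T^{-1}W'R_bS_0+O_p(b\delta)$;*

*(b) $\hat N_0(m,b)=N_b+O_p(b\sqrt{m/T}+b/n)$, where $N_b=\sum_{j,l\ge0}\rho_m^j\rho_b^l\gamma_{l-j}$. In particular $N_1=N$.*

*Proof.* (a) By Lemma 1(b) and (3), the left side is $T^{-1}D'KS_0+O_p(b\kappa_m)$, and $\kappa_m\le\delta$. Let $p_t'$ and $g_t'$ be the rows of $R_bJS_0$ and $R_m'R_bJS_0$. With $g_{T+1}=0$, we have $g_t=p_t+\rho_mg_{t+1}$. Since $d_t=w_t-w_{t-1}$, summation by parts gives
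$$D'KS_0=\sum_tw_tp_t'-\frac1m\sum_tw_tg_{t+1}'-w_0g_1'-(w_T-w_0)\bar g'. \tag{B5}$$

The first sum is $W'R_bS_0-(W'R_b\mathbf 1)\bar s'$. Its last part is $O_p(kb\sqrt T)\,O_p(T^{-1/2})=O_p(kb)$.

For the second sum, the entries of $R_m'R_bJ$ are bounded by $2b$, and $\sum_{t'}\|\mathrm E\,w_ts_{t'}'\|\le Ck$. So $\sum_tw_tg_{t+1}'$ has mean $O(bkT)$. By (B1), its standard deviation is $O(bk\sqrt{mT})=O(bkT)$.

The columns of $R_bJS_0$ have size $Cb$. Therefore $g_1=O_p(b\sqrt m)$ and $\bar g=O_p(bm/\sqrt T)=O_p(b\sqrt m)$. The last two terms of (B5) are thus $O_p(b\sqrt{km})$. Dividing by $T$ proves (a).

(b) By (B1), $T^{-1}S_0'KS_0$ has standard deviation $O(b\sqrt{m/T})$. The matrix $K-R_m'R_b$ has rank at most two and norm at most $2bm$. So removing $J$ changes the mean by $O(bm/T)$. Also,
$$\mathrm E[T^{-1}S_0'R_m'R_bS_0]=\sum_{j,l\ge0}\rho_m^j\rho_b^l\Big(1-\frac{\max(j,l)}T\Big)_+\gamma_{l-j}.$$
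This differs from $N_b$ by at most $T^{-1}\sum_{j,l}(j+l)\rho_m^j\rho_b^l\|\gamma_{l-j}\|\le Cbm/T$, because $j\rho_m^j\le m$ and $\sum_ll\rho_b^l\le b^2$. Lemma 1(b) completes the proof. $\square$

**Lemma 3.** *Let $k/T\to0$. Let $\omega_t$ be a linear combination, with bounded deterministic coefficients, of a fixed number of centred entries of $w_ts_t'$, $d_ts_t'$ and $e_{it}s_t'$. Here $w_t$ and $d_t$ may be built with any number of steps up to $k$. Let $\ell_\nu$ be $(kT/B)^{-1/2}$ times the sum of $\omega_t$ over block $\nu$. Then $\mathrm{Var}\,\ell_1$ is bounded, and $\mathrm{Cov}(\ell_\nu,\ell_{\nu'})\to0$ for $\nu\ne\nu'$. If $\mathrm{Var}\,\ell_1\to\sigma_\infty^2$, then $(\ell_1,\dots,\ell_B)\to_d\mathcal N(0,\sigma_\infty^2I_B)$.*

*Proof. Covariances.* The variances are bounded by (B1), and equal by stationarity. For $1\le j\le l$ we have $G_l=A^{l-j}G_j$. Summing norms over $j$ gives $l\|G_l\|\le M^2$. Hence $s_t^{(p)}=\sum_{l\le p}G_lv_{t-l}$ satisfies $\mathrm E\|s_t-s_t^{(p)}\|^2\le C/p$.

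Take $p=\lceil\sqrt{kT}\rceil$. Replace the second factor $s_t$ of each product by $s_t^{(p)}$, and delete the first $p+k$ terms of each block. By the second bound in (B1), these changes to $\ell_\nu$ have standard deviations $O(\sqrt{k/p})$ and $O(\sqrt{(p+k)/T})$. Both tend to zero. Given all the $\varepsilon_t$, the modified sums depend on disjoint sets of the $u_t$ and have constant conditional means. They are therefore uncorrelated.

*Normality.* Any fixed linear combination of the $\ell_\nu$ equals $\zeta'Q\zeta-\mathrm{tr}\,Q$, with $Q$ symmetric and
$$\|Q\|_F\le C,\qquad \|Q\|\le C\sqrt{k/T}\to0 .$$
We may take $Q$ finite. Indeed, restricting it to finitely many coordinates increases neither norm, and can be done with arbitrarily small mean square error.

Let $L$ be the strictly lower triangular part of $Q$. We claim that $\|L\|\to0$. Fix an integer $p$. Every row of $Q$ has norm at most $\|Q\|$. So the indices can be split into at most $p+1$ consecutive groups, such that the rows in each group have squared Frobenius norm at most $\|Q\|_F^2/p+\|Q\|^2$. Then $L$ is a block diagonal matrix plus at most $p$ submatrices of $Q$, and
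$$\|L\|\le(\|Q\|_F^2/p+\|Q\|^2)^{1/2}+p\|Q\| .$$
Letting $T\to\infty$ and then $p\to\infty$ proves the claim.

The quadratic form is the sum of the martingale differences $\eta_a=Q_{aa}(\zeta_a^2-1)+2\zeta_a(L\zeta)_a$. By the moment assumption,
$$\sum_a\mathrm E\eta_a^4\le C\sum_a\Big(\sum_{a'}Q_{aa'}^2\Big)^2\le C\|Q\|^2\|Q\|_F^2\to0 .$$
The sum of their conditional variances is a constant plus $4\sum_a\mathrm E[\zeta_a^3]Q_{aa}(L\zeta)_a+4\|L\zeta\|^2$. Its variance is at most $C\|L\|^2\|Q\|_F^2\to0$. So Lyapunov's condition holds, and the conditional variance converges in probability to the limiting variance. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) and the Cramér–Wold device finish the proof. $\square$

## Appendix C Proofs of Propositions 1–3

### Proof of Proposition 1

Write $\hat N_0=\hat N_0(m,1)$. By (4), $\|\hat N_0^{-1}\|\le2\|\hat\gamma_0^{-1}\|=O_p(1)$. Similarly,
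$$N+N'=\gamma_0+\sum_{l\in\mathbb Z}\rho_m^{|l|}\gamma_l\succeq\gamma_0,$$
so $\|N^{-1}\|\le2M$. By Lemma 2(b), $\hat N_0^{-1}-N^{-1}=O_p(\sqrt{m/T}+1/n)$.

The matrix $T^{-1}W'S_0$ has mean zero, because $w_t$ involves only future shocks. By (B1), it is $O_p(\sqrt{k/T})$. Lemma 2(a) with $b=1$ then gives
$$\hat A_k-A^k=\frac1T\sum_tw_ts_t'N^{-1}+O_p(\delta). \tag{C1}$$
By Lemma 1(b), (3) and (B1),
$$\hat\gamma_k-A^k\hat\gamma_0=\frac1T\sum_td_ts_t'+O_p(\kappa_1)=-\Phi+O_p(\theta).$$
Now write $\hat A_k\hat\gamma_0-\hat\gamma_k=(\hat A_k-A^k)\hat\gamma_0-(\hat\gamma_k-A^k\hat\gamma_0)$. Since $\theta\sqrt{k/T}\le\delta$, we obtain
$$\hat A_k\hat\gamma_0-\hat\gamma_k-\Phi=\frac1T\sum_t\big(w_ts_t'N^{-1}\gamma_0-d_ts_t'-\Phi\big)+O_p(\delta). \tag{C2}$$
Multiply by the expansions of $\hat\lambda_i$ and $\hat\lambda_j$ in Lemma 1(c). The products of errors are $O_p(\theta\sqrt{k/T}+\theta\delta+\theta^2)=O_p(\delta)$. This gives the stated expansion. Its mean is zero by (3), and its variance is $O(k/T)$ by (B1).

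For $m=\sqrt{kT}$,
$$\delta=\sqrt{k/T}+(k/T)^{1/4}n^{-1/2}+(k/T)^{3/4}+1/n\le C\big(\sqrt{k/T}+1/n\big). \qquad\square$$

### Proof of Proposition 2

Condition (5) gives $k/T\to0$ and
$$\delta\sqrt{T/k}=\frac{\sqrt{kT}}m+\sqrt{\frac m{nk}}+\sqrt{\frac mT}+\frac{\sqrt{kT}}{nk}\to0 .$$
Apply Proposition 1 to the full sample and to each block. The process $\omega_t$ is the same in all cases. The error in block $\nu$, multiplied by $\sqrt{T/(Bk)}$, is $\ell_\nu+o_p(1)$. The full-sample error, multiplied by $\sqrt{T/k}$, is $B^{-1/2}\sum_\nu\ell_\nu+o_p(1)$.

Every subsequence has a further subsequence along which $\mathrm{Var}\,\ell_1\to\sigma_\infty^2$. Along it, $\sigma\to\sigma_\infty$ by Lemma 3. If $\sigma_\infty>0$, Lemma 3 gives the normal limit and shows that $\sqrt B(\bar\psi-\psi_{ij}(h))/\hat\varsigma$ converges to Student's law with $B-1$ degrees of freedom. If $\sigma_\infty=0$, then $\bar\psi-\psi_{ij}(h)=o_p(\sqrt{k/T})$, and the coverage of $\mathrm{CI}_\epsilon$ tends to one. In both cases $\hat\varsigma=O_p(\sqrt{k/T})$. This proves (a) and (b).

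For (c), note that $\delta$ increases with $k$. A Taylor expansion therefore gives a leading term of the form covered by Lemma 3, with remainder $O_p(\delta+k/T)=o_p(\sqrt{k/T})$. The same argument applies. $\square$

### Proof of Proposition 3

Take $r=q=1$, $\lambda_i=H=1$, Gaussian shocks and no deterministic terms. The initial levels are unrestricted, and we set $x_0=0$. For $r>1$, add independent random walk factors with the same law under both hypotheses. Their loadings are chosen bounded, orthogonal to $\mathbf 1$, and zero for units $i$ and $j$.

For $0<\tau\le1$, consider the two values of $A$
$$a_0=1-\frac1{2h},\qquad a_1=a_0+\frac\tau{4h}.$$
Then $\psi_{ij}(h)=A^h$. Since $a_0^{h-1}\ge1/2$, the two responses differ by at least $\tau/8$.

*Sampling error.* Take $e_t=\varepsilon_t\sim\mathcal N(0,I_n)$ under both hypotheses. The Kullback–Leibler divergence between the laws of the data is at most that between the two stationary paths $F_0,\dots,F_{T+k}$. The ratio of the initial variances lies in $[1-\tau/2,1]$. Hence the divergence is at most
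$$C\tau^2+\frac{(T+k)(a_1-a_0)^2}{2(1-a_0^2)}\le C\tau^2\,\frac Th .$$
Take $\tau=c_0\sqrt{h/T}$ with $c_0$ small. By Pinsker's inequality, the total variation distance is at most $1/2$. So every estimator errs by at least $\tau/16$, with probability at least $1/4$, under one of the hypotheses.

*Observational equivalence.* When $A=a$, the autocovariances of $s_t$ are
$$\gamma_0(a)=\frac2{1+a},\qquad \gamma_l(a)=-a^{|l|-1}\frac{1-a}{1+a}\quad(l\ne0).$$
Differentiation gives $\sum_l|\partial_a\gamma_l(a)|\le C/(1-a)\le Ch$ on $[a_0,a_1]$. Hence $\sum_l|\gamma_l(a_1)-\gamma_l(a_0)|\le C\tau$. Take $\tau=c_0/n$, with $c_0$ small enough that this sum is at most $1/(2n)$.

Let $e_t=\varepsilon_t+n^{-1/2}\mathbf 1\,\eta_t$, where $\varepsilon_t\sim\mathcal N(0,I_n)$ and $\eta_t$ is an independent scalar Gaussian process. Under $A=a_1$, let $\eta_t$ be standard white noise. Under $A=a_0$, give it the autocovariances
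$$1_{\{l=0\}}+n\{\gamma_l(a_1)-\gamma_l(a_0)\}.$$
These have absolute sum at most $3/2$, and their Fourier series lies in $[1/2,3/2]$. So the process exists, it is a two-sided moving average, and Assumption 2 holds.

Under both hypotheses $\Delta x_t=\mathbf 1(s_t+n^{-1/2}\eta_t)+\varepsilon_t$, and $s_t+n^{-1/2}\eta_t$ has autocovariances $\gamma_l(a_1)+n^{-1}1_{\{l=0\}}$. The two Gaussian laws coincide, which proves (b). Using the construction with the larger $\tau$ proves (a). $\square$

## Appendix D Proofs of Propositions 4–6

We use the following identity, obtained by summation by parts:
$$\sum_{l=0}^{t-1}\rho_b^l\,\Delta F^c_{t-l}=F^c_t-\frac1b\sum_{l=1}^{t-1}\rho_b^{l-1}F^c_{t-l}-\rho_b^{t-1}F^c_0 . \tag{D1}$$
The process $F_t^c$ has a bounded spectral density. So the middle term has root mean square $O(b^{-1/2})$.

### Proof of Proposition 4

Let $\beta_1$ be an orthonormal basis of the range of $P'$, and put $\Omega_1=\beta_1'\Sigma\beta_1$. Then $\beta_0's_t=\Delta F_t^0$ and $\beta_1's_t=\beta_1'v_t$. Assumption 1(c) gives $\Omega_0\succeq(4M)^{-1}I$ and $\Omega_1\succeq M^{-1}I$.

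The matrix $\mathcal B=(\beta_0,\ b^{-1/2}\beta_1)$ is invertible. Writing $\hat N_l=\hat N_l(m,b)$,
$$\sqrt T(\hat A^*-A)=\big[\sqrt T(\hat N_1-A\hat N_0)\mathcal B\big]\,(\mathcal B'\hat N_0\mathcal B)^{-1}\mathcal B'. \tag{D2}$$
The condition $b\sqrt T\delta\to0$ implies that $b\le m$ eventually, and that $b\sqrt{m/T}+b/n\to0$. So Lemma 2 applies, with negligible remainders.

By Lemma 2(a), the bracket in (D2) equals $T^{-1/2}\sum_tv_{t+1}\tilde s_t'\mathcal B+o_p(1)$, where $\tilde s_t=\sum_{l<t}\rho_b^ls_{t-l}$. The summands are martingale differences. By (D1),
$$T^{-1}\sum_t\mathrm E\|\beta_0'\tilde s_t-F_t^0\|^2\le C(1/b+b/T)\to0 .$$
Also $\mathrm E\|\beta_1'\tilde s_t\|^2\le Cb$. Hence the bracket is $\big(T^{-1/2}\sum_tv_{t+1}F_t^{0\prime}+o_p(1),\ O_p(1)\big)$.

The matrix $N_b$ is the covariance between $\sum_{l\ge0}\rho_m^ls_{t-l}$ and $\sum_{l\ge0}\rho_b^ls_{t-l}$. By (D1) with an infinite past, $\beta_0'N_b\beta_0=\Omega_0+O(b^{-1/2})$. Directly, $\beta_1'N_b\beta_1=\Omega_1/(1-\rho_m\rho_b)$, where $1\le b(1-\rho_m\rho_b)\le2$.

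The cross blocks are bounded. Indeed, the moving average coefficients of the $\beta_0$ components have bounded absolute sum, and those of the $\beta_1$ components are bounded. By Lemma 2(b),
$$\mathcal B'\hat N_0\mathcal B=\mathrm{diag}\Big(\Omega_0,\ \frac{\Omega_1}{b(1-\rho_m\rho_b)}\Big)+o_p(1).$$
Finally, $\mathcal B=(\beta_0,0)+o(1)$. Substitution in (D2) gives the result. $\square$

### Proof of Proposition 5

By (C1), (C2) and Lemma 1(c), the errors of $\hat A$, $\hat\Sigma$ and $\hat\lambda_i$ are $O_p(\theta)$. Let $\varrho_1=(1+\varrho)/2$. For $|z|\ge\varrho_1$ and $z\ne1$,
$$(zI-A)^{-1}=\frac P{z-1}+\sum_{l\ge0}\frac{A^l-P}{z^{l+1}},\qquad \|(zI-A)^{-1}\|\le C\Big(1+\frac1{|z-1|}\Big).$$
So, with probability tending to one, every eigenvalue of $\hat A$ of modulus at least $\varrho_1$ lies within $C\|\hat A-A\|$ of one. Since $\theta=o(\min(n,T)^{-1/4})$, the threshold that defines $\hat P$ selects exactly these eigenvalues. Consequently, for all $h\ge0$,
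$$\hat A^h(I-\hat P)-(A^h-P)=\frac1{2\pi\mathrm i}\oint_{|z|=\varrho_1}z^h\big\{(zI-\hat A)^{-1}-(zI-A)^{-1}\big\}\,dz. \tag{D3}$$
The norm of the right side is at most $C\varrho_1^h\|\hat A-A\|$. Taking $h=0$ gives $\hat P-P=O_p(\theta)$. Projectors at distance less than one have equal rank. The rank statement and the uniform bound follow.

For $h=1$, the models in the proof of Proposition 3 have $a_0,a_1\in[1/2,3/4]$ and satisfy Assumption 4. This proves optimality.

Under (5), the errors of $\hat A$, $\hat\Sigma$ and $\hat\lambda_i$ are $O_p(T^{-1/2})$. By (D3) with $h=0$, $\hat P-P$ is a bounded deterministic linear function of $\hat A-A$, up to $O_p(1/T)$. Hence the error of $\tilde\psi_{ij}(\infty)$ is an average of the form in Lemma 3, up to $o_p(T^{-1/2})$. The proof of Proposition 2 then applies. $\square$

### Proof of Proposition 6

*Upper bound.* For any series, let a tilde denote the filter $\tilde y=\sum_{l<t}\rho_b^l(y_{t-l}-\bar y)$. Its weights have Euclidean norm at most $\sqrt b+b/\sqrt T\le2\sqrt b$. Hence $\tilde s$ and $V'\tilde e$ are $O_p(\sqrt b)$, and $\|\tilde e\|=O_p(\sqrt{nb})$.

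By Lemma 1(a), and because $\hat\lambda_i-\lambda_i$ and $\hat P-P$ are $O_p(\theta)$,
$$\hat c_{it}=\lambda_i'(I-P)\tilde s+O_p\big(\sqrt{b/n}+\theta\sqrt b\big).$$
The remainder is $O_p(b^{-1/2})$, since $n\ge b^2$ and $\theta\le2/b$. Moreover, $(I-P)\bar s=(F_T^c-F_0^c)/T$ and $\rho_b^{t-1}\le1/b$. So (D1) gives $(I-P)\tilde s=F_t^c+O_p(b^{-1/2})$, as required.

*Lower bound.* Use the one-factor Gaussian setting of Proposition 3, with $A=0$ and $e_t\sim\mathcal N(0,I_n)$ white noise. Any additional factors are revealed to the statistician. Then $c_{it}=u_t$.

The cross-sectional mean of $\Delta x_t$ is $\Delta u_t+n^{-1/2}\eta_t$, with $\eta_t$ standard white noise. The deviations from this mean are independent of $u$ and $\eta$. Given the entire doubly infinite sequence $\Delta x$, the variable $u_t$ is Gaussian with variance
$$\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\omega}{1+n|1-\exp(\mathrm i\omega)|^2}=\frac1{\sqrt{1+4n}}.$$
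A Gaussian variable lies at least $0.6$ standard deviations from any given point with probability greater than $1/2$. This proves the claim. $\square$
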